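# Exactly Normal Tests of Independence: the Brownian-Lifter Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The null limits of the Hilbert–Schmidt independence criterion (HSIC) and of distance covariance are weighted sums of chi-square variables with unknown weights. Several modified statistics have a standard normal limit instead, but their normality is only asymptotic and they give up power to obtain it. We show that neither concession is necessary. We construct a statistic that uses no permutations, costs $O(n^2)$ operations, and is *exactly* standard normal under independence, for every sample size, distribution and pair of kernels. Under a fourth-moment condition, its power against local alternatives asymptotically matches that of the oracle HSIC test that knows the marginals. This holds in any dimension, for any spectrum, and at levels $\alpha$ tending to zero, where a Monte Carlo permutation test needs order $1/\alpha$ permutations. For fixed kernels and marginals, $\alpha$ may tend to zero at any speed. The test also attains the minimax rate over Sobolev balls. The construction writes the sample cross-covariance in a Haar basis, where it becomes a fair-coin martingale, and lifts that martingale to a Gaussian vector.

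## 1. INTRODUCTION

Many applications ask whether two random objects, such as curves, networks or long vectors, are independent. Distance covariance [22] and HSIC [12] address this question using only pairwise distances or kernel values. For suitable kernels they vanish exactly under independence. Their drawback is calibration: the null limit is a second-order Wiener chaos that depends on the unknown marginals.

A line of work therefore modifies the statistic to make the limit normal. Block averaging [23] and the random lifter of Gao, Wang, Wang and Zhang [11] suppress most pairs of observations. The random lifter has a bandwidth $b\to0$, and its separation bound carries a factor $b^{-1/2}$, which leaves a gap to the minimax rate. Cross HSIC [21] attains that rate by splitting the sample, but splitting costs a factor $\sqrt2$ in signal-to-noise ratio in high dimensions [16]. Martingale statistics [3, 17] reweight the pairs instead. All these calibrations are asymptotic, and [17] reports a type I error of $0.36$ at nominal level $0.05$ in dimension 500. The unmodified statistic is normal only in special regimes [10]. Spectral methods estimate the chaos itself [13], and are proved valid for fixed marginals and a fixed level [5].

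Permutation tests are exact, and a randomized permutation p-value can be transformed into an exactly normal score. With $B$ sampled permutations, however, the power at level $\alpha$ is at most $(B+1)\alpha$. This is prohibitive in large-scale multiple testing. Binning [4] reduces the cost of each permutation but not their number. Importance sampling [14], betting [20] and concentration inequalities [24] remain valid at small levels, but to our knowledge none has been shown to match the power of HSIC.

Can one statistic have an exactly normal null law, quadratic cost and the full power of HSIC? We show that it can.

- Our statistic is exactly $N(0,1)$ under independence, with no assumption on the distribution, even for data-driven bandwidths (cf. Theorem 2.3).
- It asymptotically loses no power to the oracle HSIC test, at fixed and at vanishing levels, whether the null limit of HSIC is normal, chi-square or in between (cf. Theorem 2.4 and Corollary 2.5).
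- It has a finite-sample power guarantee under second moments, which closes the minimax gap of the random lifter (cf. Theorem 2.6 and Corollary 2.7).
- It costs $O(n^2)$ operations at every level (cf. Section 2.3).

Several ingredients have precedents. Lifting the data by independent noise is the idea of [11]. Swaps within disjoint pairs, the lowest level of our Haar tree, appear in [4, 20]. Dyadic factorizations of the permutation null, over the sample space instead of the indices, appear in [19]. Skorokhod embedding is a classical way to prove martingale limit theorems [15], including multivariate ones [7]. Our pilot step is column sampling [9], and our safeguard is a symmetrized cross statistic [21]. We have not seen the Haar representation below, or the use of the embedding for exact calibration.

Section 2 gives the construction, the results and the algorithm. Section 3 discusses limitations, and the Appendix contains the proofs.

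## 2. Methodology

Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of $(X,Y)\sim\omega$, with marginals $\mu$ and $\nu$. We test $H_0:\omega=\mu\otimes\nu$. Let $\zeta$ and $\eta$ be positive-definite kernels with measurable feature maps $\phi$ and $\psi$ into separable Hilbert spaces. When the means exist, put
$$
\chi(x,y)=\{\phi(x)-E\phi(X)\}\otimes\{\psi(y)-E\psi(Y)\},\qquad \theta=E\chi(X,Y).
$$
Then $\mathrm{HSIC}=\|\theta\|^2$. Squared distance covariance is a special case.

For operators, $\|\cdot\|$ and $\|\cdot\|_2$ are the operator and Hilbert–Schmidt norms. The $g_j$ denote independent standard normal variables, and $z_\alpha=\Phi^{-1}(1-\alpha)$. The procedure takes a level $\alpha\le e^{-1}$, an accuracy $\varepsilon\in(0,1/4)$ and an integer $k\ge1$. Write $L=\log(1/\alpha)$.

### 2.1 Brownian-lifter technique

**Fair coins.** Let $m$ be the least power of two with $m\ge1/\varepsilon$. The first $8k$ observations form a *pilot*. From the others, form $J=4\ell$ consecutive blocks of size $m$, where $\ell=\lfloor(n-8k)/(4m)\rfloor$ is assumed positive.

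An *inner node* is a dyadic subinterval of a block with at least two elements. There are $N=J(m-1)$ of them. A *top node* is the union of blocks $2j-1$ and $2j$, for $j\le 2\ell$. For a node $v$, let $e_v\in\mathbb R^n$ equal $|v|^{-1/2}$ on the left half of $v$, $-|v|^{-1/2}$ on the right half, and zero elsewhere. Define
$$
\xi_v=\Big\{\sum_i e_{vi}\phi(X_i)\Big\}\otimes\Big\{\sum_i e_{vi}\psi(Y_i)\Big\}.
$$
Each $\xi_v$ has mean $\theta$. Let $\Xi_g$ be the sum of the $\xi_v$ over the inner nodes of block $g$. By Parseval's identity, $\Xi_g$ is $m-1$ times the sample cross-covariance of that block. Thus $m$ observations yield $m-1$ vectors, whereas swaps within pairs yield only $m/2$.

List the top nodes first. Then list the inner nodes block by block, with larger nodes first within each block.

**Lemma 2.1 (Fair coins).** *Under $H_0$, the vectors $\xi_v$ and $-\xi_v$ have the same conditional law given all $X_i$, the unordered $Y$-sample, the pilot, and the vectors $\xi_w$ listed before $v$.*

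**The lifter.** The input is a sequence of vectors $d_1,\dots,d_N$ and a positive semidefinite matrix $C_0$, the *budget*. Let $W_1,\dots,W_N$ be independent standard Brownian motions, independent of the data. Let $t_v$ be the exit time of $W_v$ from $(-1,1)$, so that $Et_v=1$.

Start from $(G,C)=(0,C_0)$. For $v=1,\dots,N$, put $t^*=\sup\{t\ge0:C-t\,d_vd_v^\top\succeq0\}$ and proceed as follows.

- If $t_v<t^*$, replace $(G,C)$ by $(G+d_v,\ C-t_vd_vd_v^\top)$.
- Otherwise, replace it by $(G+W_v(t^*)d_v,\ C-t^*d_vd_v^\top)$ and leave the loop.

Finally, add to $G$ a fresh $N(0,C)$ vector.

**Lemma 2.2 (Exact lifting).** *Let $(d_v)$ be adapted to $(\mathcal F_v)$, with $d_v$ conditionally symmetric given $\mathcal F_{v-1}$, and let $C_0$ be $\mathcal F_0$-measurable. Then $G\sim N(0,C_0)$ given $\mathcal F_0$.*

Whether or not the $d_v$ are symmetric, if $M=\sum_vt_vd_vd_v^\top\prec C_0$, then $G$ is $\sum_vd_v$ plus $N(0,C_0-M)$ noise. Any budget gives exactness, and a well-chosen budget makes the noise small.

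**The statistic.** The quadratic variation of the HSIC martingale does not concentrate, so no single scalar budget is suitable. Only the leading eigendirections are responsible for this. We lift them as separate coordinates and lift the remainder as one scalar.

Each quadruple of pilot observations gives a vector
$$
\tfrac12\{\phi(X_1)-\phi(X_2)\}\otimes\{\psi(Y_3)-\psi(Y_4)\}.
$$
Call these vectors $\xi^\circ_1,\dots,\xi^\circ_{2k}$, and set
$$
F\xi=k^{-1/2}\big(\langle\xi^\circ_j,\xi\rangle\big)_{j\le k},\qquad
\hat\Gamma=\frac1k\sum_{j>k}(F\xi_j^\circ)(F\xi_j^\circ)^\top .
$$
Let $\hat w_1^2\ge\dots\ge\hat w_k^2$ be the eigenvalues of $\hat\Gamma$. Put $\hat\sigma^2=\operatorname{tr}\hat\Gamma$ and $\hat\kappa=\hat w_1+\hat\sigma/\sqrt L$. Let $r$ be the number of $\hat w_j$ exceeding $\varepsilon^6\hat\kappa$, and let $U$ hold the corresponding eigenvectors. Define
$$
\Lambda=\operatorname{diag}(\hat w_1,\dots,\hat w_r),\qquad \Psi=\Lambda^{-1}U^\top F,\qquad B_0=I-\Psi^*\Lambda\Psi,
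$$
$$
\hat s^2=\sum_{j>r}\hat w_j^2,\qquad \hat c=2\hat s^2+\varepsilon L\hat\kappa^2 .
$$
For an inner node $v$ in block $g$, let $S_g=\sum_{g'<g}\Xi_{g'}$ and
$$
d_v=\big(N^{-1/2}\Psi\xi_v,\ \ 2N^{-1}\langle\xi_v,B_0S_g\rangle\big)\in\mathbb R^r\times\mathbb R .
$$
Run the lifter with $C_0=\operatorname{diag}\{(1+\varepsilon)I_r,\hat c\}$ and call the output $(G',G'')$. Set
$$
\hat T=G'^\top\Lambda G'-(1+\varepsilon)\operatorname{tr}\Lambda+G'',\qquad
\hat Q=(1+\varepsilon)\sum_{j\le r}\hat w_j(g_j^2-1)+\hat c^{1/2}g_0 .
$$
Let $\pi_1$ be the distribution function of $\hat Q$ given the pilot, evaluated at $\hat T$. If $\hat\sigma=0$, draw $\pi_1$ uniformly from $(0,1)$.

The top-node vectors $\xi^{(1)},\dots,\xi^{(2\ell)}$ provide a safeguard against signals strong enough to exhaust the budget. With fresh normal variables $g_j$, put
$$
a_j=\Big\langle\xi^{(\ell+j)},\sum_{i\le\ell}\xi^{(i)}\Big\rangle,\qquad
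\pi_2=\Phi\bigg\{\frac{\sum_{j\le\ell}a_j|g_j|}{(\sum_{j\le\ell}a_j^2)^{1/2}}\bigg\}.
$$
If all $a_j$ vanish, draw $\pi_2$ uniformly. The *Brownian-lifter statistic* is
$$
R_n=\Phi^{-1}\Big(\max\big\{\pi_1^{1/(1-\varepsilon)},\ \pi_2^{1/\varepsilon}\big\}\Big).
$$
We reject $H_0$ when $R_n>z_\alpha$.

### 2.2 Theoretical results

**Theorem 2.3 (Exact null distribution).** *Under $H_0$, $R_n\sim N(0,1)$ for every $n\ge8k+4m$, all marginals and all kernels. The kernels may depend on the two unordered samples, as with the median heuristic.*

For power, the kernels are nonrandom. The spaces, kernels, distribution, level and $k$ may all depend on $n$.

Let $\Sigma=E_{\mu\otimes\nu}\chi\chi^*$ have eigenvalues $\lambda=\lambda_1\ge\lambda_2\ge\cdots$, and put $\sigma=\|\Sigma\|_2$. With $\chi_i=\chi(X_i,Y_i)$, define
$$
T^*=\frac1n\sum_{i\ne j}\langle\chi_i,\chi_j\rangle,\qquad Q=\sum_j\lambda_j(g_j^2-1).
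$$
Let $q(\alpha)$ be the upper $\alpha$-quantile of $Q$. The *oracle HSIC test* rejects when $T^*>q(\alpha)$. It uses all pairs, the true centering and the true chaos.

For independent $Z,Z'\sim\mu\otimes\nu$, let $h=\langle\chi(Z),\chi(Z')\rangle/\sigma$ and
$$
\gamma_1=E\{E(h^2\mid Z)\}^2,\qquad \gamma_2=Eh^4,\qquad \delta^2=\gamma_1/k+\gamma_2/k^2 .
$$

**Assumption 1.** $E\zeta(X,X)$ and $E\eta(Y,Y)$ are finite, $\sigma>0$, $k=o(n)$, and $\delta\min(L,\sigma^2/\lambda^2)\to0$.

**Assumption 2.** Either (a) $\|d\omega/d(\mu\otimes\nu)-1\|_\infty\to0$, at any speed, or (b) $\omega^n$ is contiguous to $(\mu\otimes\nu)^n$.

**Theorem 2.4 (Power functions).** *Under Assumptions 1 and 2, for every $a>0$,*
$$
\lim_{\varepsilon\downarrow0}\ \limsup_{n\to\infty}\ \mathrm{pr}\big\{T^*>q(\alpha^{1+a}),\ R_n\le z_\alpha\big\}=0 .
$$

Thus, up to a vanishing probability, our test rejects whenever the oracle rejects at level $\alpha^{1+a}$, and $a$ is arbitrarily small. For fixed $\alpha$, that level is arbitrarily close to $\alpha$. For vanishing $\alpha$, the two tests share the same detection boundary, including its constant.

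**Corollary 2.5 (Detection boundary).** *Let $\alpha\to0$, and let Assumptions 1 and 2(a) hold. Fix $a\in(0,1)$. If $n\,\mathrm{HSIC}\le(1-a)q(\alpha)$, the power of the oracle tends to zero. If $n\,\mathrm{HSIC}\ge(1+a)q(\alpha)$, then $\lim_{\varepsilon\downarrow0}\liminf_n\mathrm{pr}(R_n>z_\alpha)=1$.*

**Remark 1.** For fixed kernels and marginals with $\gamma_2<\infty$, the last condition in Assumption 1 holds for any $k\to\infty$ and *any* sequence of levels. If the dimension or the kernels vary while $\gamma_2$ stays bounded, it holds with $k=\lfloor\sqrt n\rfloor$ whenever $L=o(n^{1/4})$. No condition on the spectrum is then needed.

The next result applies to all alternatives, local or not. Let $\Omega=E\,\xi^{(1)}\xi^{(1)*}$, computed under $\omega$.

**Theorem 2.6 (Minimax rate I).** *Suppose that $\theta\ne0$ exists and $\operatorname{tr}\Omega<\infty$. Put $L'=\log\{1/(\varepsilon\alpha)\}$. There is an absolute constant $C$ such that, for $\beta\in(0,1)$,*
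$$
\ell\,\mathrm{HSIC}\ge\frac C\beta\big(\sqrt{L'}\,\|\Omega\|_2+L'\|\Omega\|\big)
\quad\Longrightarrow\quad \mathrm{pr}(R_n>z_\alpha)\ge1-\beta .
$$

**Corollary 2.7 (Minimax rate II).** *Let $(X,Y)$ take values in $\mathbb R^d$. Suppose its density and the product of its marginal densities are bounded by $K$. Suppose their difference $\Delta$ satisfies $\int|t|^{2s}|\hat\Delta(t)|^2dt\le(2\pi)^dK$ for some $s>0$. Use Gaussian kernels with bandwidth $b=(\sqrt L/n)^{2/(4s+d)}$, and let $n\ge16\max(k,m)$. Then the power is at least $1-\beta$ whenever*
$$
\|\Delta\|_{L^2}\ge C(\varepsilon,\beta,K,s,d)\Big\{(\sqrt L/n)^{2s/(4s+d)}+\sqrt{L/n}\Big\}.
$$

For fixed $\alpha$ this is the minimax rate $n^{-2s/(4s+d)}$ of [1].

### 2.3 Brownian-lifter independence test algorithm

1. Apply the fast Haar transform to both Gram matrices $K^X$ and $K^Y$. Their entrywise product gives $\langle\xi_v,\xi_w\rangle=(e_v^\top K^Xe_w)(e_v^\top K^Ye_w)$. Inner products with pilot vectors are obtained likewise.
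2. Diagonalize $\hat\Gamma$, and compute the $\Psi\xi_v$ and the $d_v$.
3. Run the lifter. Here $t^*=1/(d_v^\top C^{-1}d_v)$, and $C^{-1}$ is maintained by rank-one updates.
4. Compute $\pi_1$, $\pi_2$ and $R_n$.

Step 1 takes $O(n^2)$ operations, and the rest takes $O(n^2+nk^2)$. One also needs $O(n)$ scalar random draws and one evaluation of a weighted chi-square distribution function. For $k\le\sqrt n$, the operation count is $O(n^2)$ uniformly in $\alpha$ and $\varepsilon$.

## 3. Discussion

A standard normal null law for testing independence can be had exactly, at quadratic cost, and with asymptotically no loss of power. The p-value $1-\Phi(R_n)$ is exact at every level, so multiplicity corrections add no computation. Lemmas 2.1 and 2.2 hold for arbitrary feature maps. They therefore give exact Gaussian versions of other statistics built from cross-covariances.

The results have limits. The sharp power comparison is asymptotic and concerns local alternatives; elsewhere we obtain Theorem 2.6, which loses a constant factor. Its benchmark is the chaos-calibrated oracle, which may differ from the exact permutation test at extreme levels. The statistic is randomized, and it sets aside $8k=o(n)$ observations. The threshold $\varepsilon^6\hat\kappa$ was chosen for the proof, and we report no simulations. Finite-sample tuning and a deterministic statistic with the same properties remain open.

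## APPENDIX: Technical Proofs

Constants $c,C$ are absolute. Constants in $O(\cdot)$ and rates in $o(\cdot)$ may depend on $\varepsilon$.

For a self-adjoint Hilbert–Schmidt operator $H$ with eigenvalues $h_j$, write $Q_H=\sum h_j(g_j^2-1)$. We use three known facts.

- **(I1)** For $p\ge2$, $\|Q_H\|_{L^p}\le C(\sqrt p\|H\|_2+p\|H\|)$. This follows from [18, Lemma 1], applied to the positive and negative parts of $H$.
- **(I2)** If $\|H\|_2=1$, then $\mathrm{pr}(Q_H\in I)\le C|I|^{1/2}$ for every interval $I$ [2].
- **(I3)** If $H\succeq0$, then $t\mapsto\Phi^{-1}\{\mathrm{pr}(Q_H\le t)\}$ is concave. This is Ehrhard's inequality [6] for the convex sublevel sets of $Q_H$.

We also use the Rosenthal and von Bahr–Esseen inequalities, and the Burkholder–Davis–Gundy inequality for continuous martingales with constant $C\sqrt p$ [8].

Finally, let $(Z_g,Z'_g)_{g\le J}$ be i.i.d. pairs with means $y,y'$ and covariances $K,K'$. For any set $\mathcal P$ of ordered pairs of distinct indices, the Hoeffding decomposition gives
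$$
\operatorname{var}\sum_{(g,g')\in\mathcal P}\langle Z_g,Z'_{g'}\rangle
\le C|\mathcal P|\big\{\operatorname{tr}(KK')+J\langle y',Ky'\rangle+J\langle y,K'y\rangle\big\}.\tag{1}
$$

### A.1 Exact normality

*Proof of Lemma 2.1.* Given the $X_i$ and the unordered $Y$-sample, the arrangement of the $Y_i$ is uniform. Its law is therefore unchanged if we exchange the $Y$-values of the two halves of $v$, position by position. This exchange fixes the pilot and changes the sign of $\xi_v$. An earlier node $w$ is either disjoint from $v$ or contains $v$ in one of its halves. In both cases $e_w$ is constant on $v$, so $\xi_w$ is unchanged. ∎

*Proof of Lemma 2.2.* Fix a vector $x$. Let $Z_v=\exp(\mathrm i\,x^\top G-x^\top Cx/2)$ after step $v$, frozen once the loop is left. Then $|Z_v|\le1$.

Consider a step that is carried out, and put $y=x^\top d_v$. The time $t^*$ does not depend on the sign of $d_v$. Condition on $\mathcal F_{v-1}$, the earlier Brownian motions and $d_v$ up to sign. Averaging over the sign, and using $|W_v(t_v)|=1$, shows that $Z_v/Z_{v-1}$ has conditional mean
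$$
E\big[\cos\{yW_v(t_v\wedge t^*)\}\exp\{y^2(t_v\wedge t^*)/2\}\big].
$$
This equals one by optional stopping, since $\cos\{yW_v(t)\}e^{y^2t/2}$ is a martingale and $y^2t^*\le x^\top Cx$. So $(Z_v)$ is a martingale. After the final Gaussian vector is added,
$$
E(e^{\mathrm i x^\top G}\mid\mathcal F_0)=E(Z_N\mid\mathcal F_0)=e^{-x^\top C_0x/2}.\qquad∎
$$

*Proof of Theorem 2.3.* Let $\mathcal F_0$ be generated by the $X_i$, the unordered $Y$-sample, the pilot, the top-node vectors and the auxiliary variables in $\pi_2$. The kernels and $C_0$ are $\mathcal F_0$-measurable. Each $d_v$ is a linear function of $\xi_v$ with coefficients determined earlier. By Lemmas 2.1 and 2.2, $\hat T$ has the law of $\hat Q$ given $\mathcal F_0$. Hence $\pi_1$ is uniform and independent of $\pi_2$.

The exchange at top node $\ell+j$ changes the sign of $a_j$ and fixes the other $a_i$. Given the $|a_j|$, the variables $a_j|g_j|$ are thus independent $N(0,a_j^2)$, so $\pi_2$ is uniform. Finally, $\mathrm{pr}\{\Phi(R_n)\le t\}=t^{1-\varepsilon}t^{\varepsilon}=t$. ∎

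By Bernoulli's inequality,
$$
R_n>z_\alpha\quad\text{whenever}\quad 1-\pi_1<(1-\varepsilon)\alpha\ \text{ or }\ 1-\pi_2<\varepsilon\alpha.\tag{2}
$$

### A.2 Minimax rates

*Proof of Theorem 2.6.* Let $w=\ell^2\|\Omega\|_2^2+2\ell^3\|\Omega\|\|\theta\|^2$. The sum $\sum a_j|g_j|$ is the inner product of two independent sums of $\ell$ i.i.d. vectors, each summand having second moment $\Omega$. It has mean $\sqrt{2/\pi}\,\ell^2\|\theta\|^2$ and variance at most $w$. Also $E\sum a_j^2\le w$.

By the Chebyshev and Markov inequalities, with probability at least $1-\beta$,
$$
\sum a_j|g_j|\ge\sqrt{2/\pi}\,\ell^2\|\theta\|^2-\sqrt{2w/\beta},\qquad \sum a_j^2\le2w/\beta .
$$
For large $C$, the hypothesis then gives $\Phi^{-1}(\pi_2)\ge\sqrt{2L'}$. So $1-\pi_2<\varepsilon\alpha$, and (2) applies. ∎

*Proof of Corollary 2.7.* Normalize the product kernel to have Fourier transform $e^{-b^2|t|^2/2}$. Restricting to $|t|\le1/b$ gives
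$$
\mathrm{HSIC}\ge e^{-1/2}(\|\Delta\|_{L^2}^2-Kb^{2s}).
$$
The vector $\xi^{(1)}$ is a combination of $4m^2$ vectors $\phi(X_i)\otimes\psi(Y_j)$, and each $(X_i,Y_j)$ has density at most $K$. The reproducing kernel norm dominates the $L^2$ norm, and the squared kernel has integral $O(b^{-d})$. Minkowski's inequality therefore gives
$$
\|\Omega\|=O(K),\qquad \|\Omega\|_2^2=E\langle\xi^{(1)},\xi^{(2)}\rangle^2=O(Kb^{-d}).
$$
Since $\ell\ge n/(16m)$ and $\sqrt L\,b^{-d/2}/n=b^{2s}$, Theorem 2.6 gives the result. ∎

### A.3 Quantiles of the chaos

Rescaling the kernels changes neither test, so from now on $\sigma=1$. Put
$$
\kappa=\lambda+L^{-1/2},\quad \rho=\sqrt L\,\kappa,\quad u=L\kappa,\quad \tau=\varepsilon^6\kappa,\quad D=n\|\theta\|^2 .
$$
Then $\kappa\le2$, $1\le\rho\le u$ and $\kappa u=\rho^2$. Assumption 1 gives $\delta=o(\kappa^2)$.

**Lemma A.1.** *For $0<a\le1$, we have $q(\alpha)\le Cu$ and $q(\alpha^{1+a})-q(\alpha)\ge ca^2u$. If $L$ exceeds an absolute constant, then also $q(\alpha)\ge cu$ and $q(\alpha^{1+a})-q(\alpha)\le Cau$.*

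*Proof.* The bound $q(\alpha)\le Cu$ follows from (I1) and Markov's inequality. For $L\le2$, we have $\alpha-\alpha^{1+a}\ge ca$, and (I2) gives the lower bound on the gap.

Now let $L>2$. By (I3), $\tilde q(z)=q\{1-\Phi(z)\}$ is convex. We have $|\tilde q(0)|\le2$, and (I2) gives $\tilde q(1)-\tilde q(0)\ge c$. By Cantelli's inequality, $\sum_{j\ge2}\lambda_j(g_j^2-1)\ge-2$ with probability at least $2/3$. Hence $\tilde q(z)\ge\lambda z^2-3$ for $z\ge0$. Together these facts give
$$
\tilde q(z)-\tilde q(0)\ge c(z+\lambda z^2),\qquad z\ge1 .
$$
For $z=z_\alpha$ and $z'=z_{\alpha^{1+a}}$, we have $1\le z\asymp\sqrt L$ and $z'-z\asymp az$. By convexity, the slope of $\tilde q$ on $[z,z']$ lies between its slopes on $[0,z]$ and $[z',z'+z]$. The remaining claims follow. ∎

### A.4 The pilot

Suppose that Assumptions 1 and 2(a) hold. Under $H_0$, orthonormality of the $e_v$ gives $E\xi_v\xi_w^*=\Sigma\,1\{v=w\}$. The density of any $2m$ observations relative to the null is uniformly $1+o(1)$. By Cauchy–Schwarz, $\theta\theta^*\preceq o(1)\Sigma$. Hence, in the operator order,
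$$
E\xi_v\xi_v^*=\{1+o(1)\}\Sigma,\qquad \operatorname{cov}\Xi_g=\{1+o(1)\}(m-1)\Sigma.\tag{3}
$$
Pilot vectors have mean zero and second moment exactly $\Sigma$.

Call a vector *admissible* if it is a pilot vector, a node vector, $\Xi_g$ or $\Xi_g-E\Xi_g$. Up to centering, each is a bounded combination of boundedly many $\chi(X_i,Y_j)$. For independent admissible $\xi,\xi'$, with $\xi$ independent of $F$, the Minkowski and Jensen inequalities give
$$
E\|\Sigma^{1/2}\xi\|^4=O(\gamma_1),\qquad E\langle\xi,\xi'\rangle^4=O(\gamma_2).\tag{4}
$$
Expanding the square of $\|F\xi\|^2$ then gives
$$
E\|F\xi\|^4=O(\gamma_1+\gamma_2/k)=O(k\delta^2).\tag{5}
$$

Define $V=\Sigma^{1/2}\Psi^*$ and $B=\Sigma^{1/2}B_0\Sigma^{1/2}=\Sigma-V\Lambda V^*$. Let $\Pi$ project onto the range of $V$, and put $B'=(I-\Pi)\Sigma(I-\Pi)$.

**Lemma A.2.** *The following hold for all pilots outside a set of probability $o(1)$.*

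*(i) $\hat\sigma=1+o(1)$, $\hat\kappa=\{1+o(1)\}\kappa$, $\operatorname{tr}\Lambda=O(\sqrt L)$ and $\|V^*V-I\|_2=o(1)$.*

*(ii) For the isometry $\tilde V=V(V^*V)^{-1/2}$,*
$$
\|\Sigma-\tilde V\Lambda\tilde V^*-B'\|_2+\|B-B'\|_2=o(\kappa),\qquad \|B'\|\le2\tau,\qquad \|B'\|_2^2=\hat s^2+o(1).
$$

*(iii) $\|\Sigma^{1/2}B_0\theta\|^2\le3\tau\|\theta\|^2$ and $\|\Lambda\Psi\theta\|^2\le2\kappa\|\theta\|^2$.*

*(iv) For independent admissible $\xi,\xi'$ from outside the pilot, and conditionally on the pilot,*
$$
E\|\Psi\xi\|^4+E\|\Sigma^{1/2}B_0\xi\|^4=o(n),\qquad E\langle\xi,B_0\xi'\rangle^4=o(n^2).
$$

*Proof.* All bounds in this proof are in probability. Put $A=\Sigma^{1/2}F^*$, so that $V=AU\Lambda^{-1}$. Define
$$
E_1=AA^*-\Sigma^2,\qquad E_2=\hat\Gamma-A^*A,\qquad E_3=AF\theta-\Sigma^{3/2}\theta .
$$
Each is an average of $k$ centered i.i.d. terms, conditionally on $F$ in the case of $E_2$. By (4) and (5),
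$$
\|E_1\|_2+\|E_2\|_2=O(\delta)=o(\kappa^2).
$$
The summands $\langle\xi^\circ_j,\theta\rangle\Sigma^{1/2}\xi^\circ_j$ of $AF\theta$ have $L^{4/3}$ norm $O(\lambda^{1/2}\|\theta\|\gamma_1^{1/4})$, by Hölder's inequality. The von Bahr–Esseen inequality gives
$$
\|E_3\|=O(\sqrt{\delta\lambda}\,\|\theta\|)=o(\kappa^{3/2}\|\theta\|).
$$

(i) The estimator $\hat\sigma^2=k^{-2}\sum_{i\le k<j}\langle\xi_i^\circ,\xi_j^\circ\rangle^2$ has mean one and variance $O(\delta^2)$. Also $\hat w_1^2=\|AA^*\|+o(\kappa^2)=\lambda^2+o(\kappa^2)$. Thus $\hat\kappa\sim\kappa$, $\|A\|=O(\kappa)$ and $\|\Lambda^{-1}\|=O(1/\kappa)$. It follows that $\operatorname{tr}\Lambda\le\hat\sigma^2\|\Lambda^{-1}\|=O(\sqrt L)$. The last claim follows from $V^*V-I=-\Lambda^{-1}U^\top E_2U\Lambda^{-1}$.

(ii) We have
$$
\Sigma^2V-V\Lambda^2=-AE_2U\Lambda^{-1}-E_1V,
$$
which has Hilbert–Schmidt norm $o(\kappa^2)$. Applying $(\Sigma+\hat w_jI)^{-1}$ to the $j$th column gives
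$$
\|\Sigma V-V\Lambda\|_2=o(\kappa).\tag{6}
$$
By (i), $\|\tilde V-V\|_2=o(1)$, so (6) also holds for $\tilde V$. Since $\Pi=\tilde V\tilde V^*$, the first claim follows. Taking squared norms gives $\|B'\|_2^2=1-\operatorname{tr}\Lambda^2+o(1)=\hat s^2+o(1)$.

Next, let $x$ be a unit vector with $\Pi x=0$, and put $y=A^*x$. Then $U^\top y=0$, so
$$
\|y\|^2\le\|Ay\|\le(\varepsilon^{12}\hat\kappa^2+\|E_2\|)^{1/2}\|y\| .
$$
Therefore $\|\Sigma x\|^2\le\|y\|^2+\|E_1\|\le\tau^2+o(\kappa^2)$, which gives $\|B'\|\le2\tau$.

(iii) Since $E\|F\theta\|^2\le\lambda\|\theta\|^2$,
$$
V^*AF\theta=\Lambda^{-1}U^\top(\hat\Gamma-E_2)F\theta=\Lambda^2\Psi\theta+o(\kappa^{3/2}\|\theta\|).
$$
By (6) and the bound on $E_3$, the same vector equals $\Lambda V^*\Sigma^{1/2}\theta+o(\kappa^{3/2}\|\theta\|)$. Hence
$$
\Lambda\Psi\theta=V^*\Sigma^{1/2}\theta+o(\kappa^{1/2}\|\theta\|),
$$
which proves the second claim. It also gives
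$$
\Sigma^{1/2}B_0\theta=\Sigma^{1/2}\theta-V\Lambda\Psi\theta=(I-\Pi)\Sigma^{1/2}\theta+o(\kappa^{1/2}\|\theta\|).
$$
The first claim follows because $\|(I-\Pi)\Sigma^{1/2}\|^2=\|B'\|$.

(iv) By (5), $E\|\Psi\xi\|^4=O(k\delta^2/\kappa^4)=o(n)$. The other bounds follow from (4), the identity $B_0=I-\Psi^*\Lambda\Psi$, and the bounds $\gamma_1=o(n)$, $\gamma_2=o(n^2)$, $\|V\|+\|\Lambda\|=O(1)$. ∎

### A.5 Power functions

*Proof of Theorem 2.4.* We may take $a\le1$ and $\varepsilon$ small. First suppose Assumption 2(a), and condition on a pilot satisfying Lemma A.2. In Steps 1 and 2, assume $D\le\varepsilon^{-2}u$.

**Step 1: the budget is not exhausted.** Let $S_g^0=S_g-ES_g$. Define $d_v^0=\mathcal L_g\xi_v$ for $v$ in block $g$, where
$$
\mathcal L_g\xi=\big(N^{-1/2}\Psi\xi,\ 2N^{-1}\langle\xi,B_0S^0_g\rangle\big).
$$
Put $M^0=\sum_vt_vd_v^0d_v^{0\top}$. Rosenthal's inequality given $\xi_v$, together with (3) and Lemma A.2(iv), gives
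$$
E\langle\xi_v,B_0S_g^0\rangle^4=O\big\{n^2E\|\Sigma^{1/2}B_0\xi_v\|^4+nE\langle\xi_v,B_0(\Xi_1-E\Xi_1)\rangle^4\big\}=o(n^3)
$$
for $g>1$. Hence $\sum_vE\|d_v^0\|^4=o(1)$. So $M^0$ differs by $o_P(1)$ from the sum of its blockwise conditional means given the earlier blocks. By (3), that sum is $\{1+o(1)\}\bar M$ in the operator order, where
$$
\bar M=(m-1)\sum_g\mathcal L_g\Sigma\mathcal L_g^* .
$$

The upper left block of $\bar M$ is $V^*V=I+o(1)$. The off-diagonal block is
$$
2(m-1)N^{-3/2}\sum_gV^*\Sigma^{1/2}B_0S_g^0 .
$$
Its root mean square is at most $C\|V^*B\|_2=o(1)$, because $V^*B'=0$.

The last entry of $\bar M$ is $4(m-1)N^{-2}\sum_g\|\Sigma^{1/2}B_0S_g^0\|^2$. By (3), its mean is $2\|B\|_2^2+o(1)=2\hat s^2+o(1)$. By (3) and Lemma A.2(iv),
$$
\operatorname{var}\|\Sigma^{1/2}B_0S_g^0\|^2\le CN^2\|B^2\|_2^2+o(N^2)\le CN^2\tau^2+o(N^2).
$$
Thus this entry has standard deviation at most $C\varepsilon^6+o(1)$.

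The vector $d_v-d_v^0$ is zero except in its last coordinate, which is at most $2|\langle\xi_v,B_0\theta\rangle|$ in absolute value. By (3) and Lemma A.2(iii),
$$
E\sum_vt_v\|d_v-d_v^0\|^2\le C\tau D\le C\varepsilon^4\rho^2 .
$$
Let $\mathcal D=\operatorname{diag}(I_r,1/\rho)$. The Markov and Cauchy–Schwarz inequalities now show that, with probability at least $1-C\varepsilon-o(1)$,
$$
\big\|\mathcal DM\mathcal D-\operatorname{diag}(I_r,2\hat s^2/\rho^2)\big\|\le C\varepsilon^{3/2}.
$$
On the other hand, $\mathcal DC_0\mathcal D=\operatorname{diag}(I_r,2\hat s^2/\rho^2)+\{\varepsilon+o(1)\}I$. Consequently, on that event,
$$
0\prec C_0-M\preceq2\varepsilon\operatorname{diag}(I_r,\rho^2).\tag{7}
$$
The upper left block of $M$ is that of $M^0$, so it equals $I+o_P(1)$.

**Step 2: $\hat T$ is close to $T^*$.** Write $(s',s'')=\sum_vd_v$. On the event (7), $(G',G'')=(s'+Z',s''+Z'')$, where $(Z',Z'')$ is conditionally $N(0,C_0-M)$. Define
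$$
T'=\frac1N\sum_{g\ne g'}\langle\Xi_g,\Xi_{g'}\rangle
=s'^\top\Lambda s'+s''-\frac1N\sum_g\|\Lambda^{1/2}\Psi\Xi_g\|^2 .
$$
The last normalized sum has mean $\{1+o(1)\}\operatorname{tr}\Lambda$ and variance $o(1)$. Since $\operatorname{tr}\Lambda=O(u)$,
$$
\hat T-T'=2s'^\top\Lambda Z'+(Z'^\top\Lambda Z'-\varepsilon\operatorname{tr}\Lambda)+Z''+o_P(u).
$$
The term in parentheses has conditional mean $o_P(u)$, by the last sentence of Step 1. By (7), the three noise terms have total conditional variance at most $C\varepsilon(\|\Lambda s'\|^2+\rho^2)$. Moreover, Lemma A.2(iii) gives
$$
E\|\Lambda s'\|^2\le C(1+\kappa D)\le C(u+D)^2 .
$$

We next compare $T'$ with $T^*$, without conditioning on the pilot. By Parseval's identity, $\Xi_g=A_g-\bar\xi_g$, where
$$
A_g=\sum_{i\in g}\chi_i,\qquad \bar\xi_g=\frac1m\sum_{i,j\in g}\chi(X_i,Y_j).
$$
The vector $\bar\xi_g$ has mean $\theta$ and second moment $\{1+o(1)\}\Sigma$. We have
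$$
NT'=\sum_{g\ne g'}\langle A_g,A_{g'}\rangle-\sum_{g\ne g'}\langle\bar\xi_g,A_{g'}+\Xi_{g'}\rangle .
$$
The second sum has mean at most $2\varepsilon nD$. By (1), its variance is at most $C\varepsilon n^2(1+D)$. The first sum is $nT^*$ with $o(n^2)$ pairs removed. By (1), the removed part has second moment $o(n^2)(1+D)^2$. The same inequality gives
$$
E(T^*-D)^2\le C(1+\lambda D).\tag{8}
$$
Since $N/n\to1-1/m$, we obtain $E(T'-T^*)^2\le C\varepsilon(1+D)^2$ for large $n$.

Chebyshev's inequality now yields, with probability at least $1-C\sqrt\varepsilon-o(1)$,
$$
|\hat T-T^*|\le\varepsilon^{1/4}(u+D).\tag{9}
$$

**Step 3: the critical value.** Let $p=L+\log(1/\varepsilon)$, so that $p\le2L\log(1/\varepsilon)$. Realize all chaoses on one Gaussian process. By Lemma A.2(ii) and (I1),
$$
Q=\sum_{j\le r}\hat w_j(g_j^2-1)+Q_{B'}+\text{remainder},
$$
where the first two terms are independent and the remainder has $L^p$ norm $o(u)$. Multiplying the first term by $1+\varepsilon$ changes it by at most $C\varepsilon\log(1/\varepsilon)u$ in $L^p$.

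Write $Q_{B'}=2\int_0^1\langle B'W_t,dW_t\rangle$, where $W$ is a cylindrical Brownian motion on the range of $I-\Pi$. By the Dambis–Dubins–Schwarz theorem, $Q_{B'}=\tilde W(\Theta)$ for a scalar Brownian motion $\tilde W$ independent of $g_1,\dots,g_r$. Here
$$
\Theta=4\int_0^1\|B'W_t\|^2dt
$$
is a stopping time with mean $2\|B'\|_2^2$. By (I1), Minkowski's inequality and Lemma A.2,
$$
\|\Theta-\hat c\|_{L^p}\le C(\sqrt p\,\tau+p\tau^2)+2\varepsilon\rho^2\le C\varepsilon\rho^2 .
$$
The Burkholder–Davis–Gundy inequality gives $\|Q_{B'}-\tilde W(\hat c)\|_{L^p}\le C\sqrt{p\varepsilon}\,\rho$. We have thus coupled $Q$ and $\hat Q$ so that
$$
\|Q-\hat Q\|_{L^p}\le C\{\varepsilon\log(1/\varepsilon)\}^{1/2}u .
$$
Put $\hat q=q(\alpha^{1+a/2})+\varepsilon^{1/4}u$. For small $\varepsilon$, Markov's inequality gives
$$
\mathrm{pr}(\hat Q>\hat q)\le\alpha^{1+a/2}+e^{-p}\le\alpha(e^{-a/2}+\varepsilon)<(1-\varepsilon)\alpha .
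$$
By (2), we reject whenever $\hat T>\hat q$. By Lemma A.1, for small $\varepsilon$,
$$
\hat q\le Cu,\qquad \hat q\le q(\alpha^{1+a})-ca^2u.\tag{10}
$$

**Step 4: conclusion.** We distinguish three ranges of $D$.

- If $D\le\varepsilon^{-1/8}u$, then (9) gives $|\hat T-T^*|\le2\varepsilon^{1/8}u$. By (10), $T^*>q(\alpha^{1+a})$ then implies $\hat T>\hat q$.
- If $\varepsilon^{-1/8}u<D\le\varepsilon^{-2}u$, then (8) gives $T^*\ge D/2$ with probability at least $1-C\varepsilon^{1/8}$. By (9) and (10), $\hat T\ge D/4>\hat q$.
- If $D>\varepsilon^{-2}u$, then $\ell\|\theta\|^2\ge u/(10\varepsilon)$ for large $n$, and $\Omega\preceq2\Sigma$ by (3). Theorem 2.6 gives rejection with probability at least $1-C\varepsilon\log(1/\varepsilon)$.

In every case, the probability in the theorem is at most $C\varepsilon^{1/8}+o(1)$. This proves the result under Assumption 2(a).

The null itself satisfies Assumption 2(a). Suppose the conclusion failed under Assumption 2(b). We could then choose $\varepsilon_j\to0$ and $n_j\to\infty$ along which the event has null probability tending to zero, while its probability under $\omega^{n_j}$ stays bounded away from zero. The auxiliary randomness has the same law under both hypotheses, so this contradicts contiguity. ∎

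*Proof of Corollary 2.5.* Since $L\to\infty$ and $\lambda\le u/L$, (8) gives $T^*=D+o_P(u+D)$. By Lemma A.1, $q(\alpha)\asymp u$, which proves the first claim. The same lemma gives $q(\alpha^{1+a'})\le(1+a/2)q(\alpha)$ for a sufficiently small fixed $a'>0$. If $D\ge(1+a)q(\alpha)$, then $T^*>q(\alpha^{1+a'})$ with probability tending to one. Theorem 2.4 completes the proof. ∎
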